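\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of a Lefschetz theorem for finite spaces]{A short proof of the Lefschetz fixed point theorem for multivalued maps of finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the Lefschetz fixed point theorem of Barmak, Mrozek and Wanner for multivalued maps $F:X\multimap X$ of a finite $T_0$ space from one explicit retraction of chain complexes.
\end{abstract}

\maketitle

\section{Introduction}

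When a dynamical system is examined on a computer, its state space is divided into finitely many cells, and one records which cells can be reached from each of them. The result is a multivalued map on a finite set. Homological invariants of such maps can certify properties of the original system, as in the study of the Lorenz equations in~\cite{MisMro}. Since the cells, ordered by the face relation, form a finite $T_0$ space, one is led to ask for a fixed point theory of multivalued maps of these spaces.

For single-valued maps of finite posets, the Lefschetz theorem is due to Baclawski and Bj\"orner~\cite{BB}. Barmak, Mrozek and Wanner~\cite{BMW} extended it to multivalued maps $F:X\multimap X$ which have acyclic values and are strongly upper or strongly lower semicontinuous. As in the classical work of Eilenberg and Montgomery~\cite{EM}, the Lefschetz number~$L(F)$ is defined by inverting, in homology, the projection of the graph of~$F$ onto its domain. Their main result \cite[Theorem~5.3]{BMW} states that $L(F)\neq 0$ forces the existence of a point with $x\in F(x)$.

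The proof in~\cite{BMW} has several stages. The projection is inverted by means of a homological version of the McCord--Quillen fiber theorem, which is obtained by a Mayer--Vietoris induction. The acyclic carrier theorem then supplies a chain map to which the Hopf trace formula is applied. As this chain map is constructed independently of the graph, a second carrier and the uniqueness part of the carrier theorem are needed to show that it computes~$L(F)$. The lower semicontinuous case requires one more comparison, which passes through an auxiliary multivalued map with polyhedral values. Later, Chocano, Mor\'on and Ruiz del Portal~\cite{CMR} obtained the result from a more general coincidence theorem for what they call Vietoris-like maps. Their route also begins with the fiber theorem, and it involves checking in addition that the maps of~\cite{BMW} are Vietoris-like.

In the present note we invert the projection by a formula at the level of chains, and the fixed point theorem can then be read off from the inverse. The map~$F$ need not have a continuous selector, but it acquires one if a new largest point~$\infty$ is added to all of its values. The added points are then removed from the enlarged graph by iterating an operator of the form $1-\partial D-D\partial$. This operator never moves a chain out of a minimal open set. For that reason the matrix of the resulting chain map has zero diagonal when~$F$ has no fixed point. No fiber theorem and no carrier theorem is used, there is no second chain map to compare with, and both kinds of semicontinuity are treated by the same argument.

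The ingredients have well-known sources. The enlarged graph is the non-Hausdorff mapping cylinder of Barmak and Minian~\cite{BM}, formed for the projection. The closest precedent for its use here is Barmak's proof of the fiber theorem~\cite{Bar}, in which points are deleted from the cylinder one at a time; see also~\cite{FM} for relations. The iteration of $1-\partial D-D\partial$ is borrowed from the gradient flow of Forman~\cite{For} and its algebraic form due to Sk\"oldberg~\cite{Sko}. From~\cite{BMW} we keep the final appeal to the Hopf trace formula, and the observation that the part of the graph over the smallest neighborhood of~$x$ is homotopy equivalent to~$F(x)$. Our contribution is the combination of these tools, by which a single computation replaces all the other stages.

We proceed as follows. Section~\ref{secprelim} fixes the notation and lists the standard facts that we use. The retraction is constructed in Section~\ref{secretr}, and in Section~\ref{secchain} it is applied to the graph of a multivalued map. Section~\ref{secthm} contains the fixed point theorem and an example. No result of~\cite{BMW} is assumed.

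\section{Preliminaries on finite spaces and multivalued maps}
\label{secprelim}

We regard a finite $T_0$ space~$X$ as a poset whose down-sets are the open sets. Thus $U_x=\{z\in X: z\le x\}$ is the smallest neighborhood of~$x$, products carry the product order, and continuous means order-preserving. Reversing the order gives the space~$X^{op}$. Two continuous maps which satisfy $f\le g$ pointwise are homotopic~\cite{Sto}.

The order complex~$\K(X)$ has the nonempty totally ordered subsets of~$X$ as its simplices. We write~$C(X)$ for its oriented chain complex with integer coefficients, and~$f_\#$ for the chain map induced by a continuous map~$f$. If $A\subset X$, then~$C(A)$ is the subcomplex of~$C(X)$ spanned by the simplices with all vertices in~$A$. McCord's natural weak homotopy equivalence $\mu_X:\K(X)\to X$ \cite[Theorem~2]{Mcc} identifies~$H_n(X)$ with the homology of~$C(X)$, and we make this identification throughout. Note that $C(X^{op})=C(X)$.

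The augmented complex~$\widetilde C(X)$ has one more generator, the empty simplex~$\emptyset$ in degree~$-1$, which is the boundary of each vertex. The space~$X$ is {\em acyclic\/} if it has the integral homology of a point, that is, if~$\widetilde C(X)$ is exact. In this case~$\widetilde C(X)$ has a {\em contraction}, by which we mean a homomorphism~$h$ of degree one with
\begin{displaymath}
  \partial h+h\partial=1 \; .
\end{displaymath}
Indeed, $\partial$ maps onto the free abelian group of cycles, so it has a right inverse~$t$ of degree one defined on this group, and we can put $h=t(1-t\partial)$.

A multivalued map $F:X\multimap Y$ of finite $T_0$ spaces assigns a subset $F(x)\subset Y$ to each $x\in X$. Following~\cite{BMW}, it is called {\em strongly upper semicontinuous (susc)\/} if $\{x: F(x)\subset S\}$ is open for every subset $S\subset Y$, and {\em strongly lower semicontinuous (slsc)\/} if $\{x: F(x)\cap S\neq\emptyset\}$ is open for every subset $S\subset Y$. These are monotonicity conditions:
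\begin{eqnarray*}
  \mbox{$F$ is susc} & \Leftrightarrow &
    F(z)\subset F(x) \;\mbox{ whenever }\; z\le x \; , \\
  \mbox{$F$ is slsc} & \Leftrightarrow &
    F(z)\supset F(x) \;\mbox{ whenever }\; z\le x \; .
\end{eqnarray*}
To go from left to right, take $S=F(x)$ in the first line and $S=\{y\}$ with $y\in F(x)$ in the second. Conversely, the inclusions show that the sets in question are down-sets. In particular, if~$F$ is slsc, then the map $F':X^{op}\multimap Y$ with the same values is susc.

\section{A retraction of chain complexes}
\label{secretr}

The only computation of this note is contained in the following lemma.

\begin{lema}[Retraction preserving minimal open sets]
\label{lem:retr}
Let~$A$ be an open subspace of a finite $T_0$ space~$B$, and suppose that $A_b=A\cap U_b$ is acyclic for every $b\in B\smallsetminus A$. Then the inclusion $C(A)\to C(B)$ has a chain homotopy inverse $r:C(B)\to C(A)$ such that
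\begin{displaymath}
  r(C(U_b))\subset C(A_b)
  \quad\mbox{ for all }\quad b\in B\smallsetminus A \; .
\end{displaymath}
\end{lema}
\begin{proof}
For each $b\in B\smallsetminus A$ choose any contraction~$h_b$ of~$\widetilde C(A_b)$. Let $W_k\subset C(B)$ be the subcomplex spanned by the simplices with at most~$k$ vertices outside~$A$. Then $W_0=C(A)$ and $W_m=C(B)$, where~$m$ is the cardinality of $B\smallsetminus A$.

Consider a simplex with exactly $k\ge 1$ vertices outside~$A$, and list its vertices in decreasing order. Since~$A$ is a down-set, the list is a concatenation~$uw$, where $u=[b_1,\ldots,b_k]$ lies in $B\smallsetminus A$ and~$w$ is a possibly empty simplex of~$A_{b_k}$. Conversely, every such concatenation is a simplex. We extend the notation~$uw$ linearly to all $w\in\widetilde C(A_{b_k})$, and define a homomorphism $D:C(B)\to C(B)$ of degree one by
\begin{displaymath}
  D=0 \;\mbox{ on }\; W_0
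  \qquad\mbox{ and }\qquad
  D(uw)=(-1)^k\, u\, h_{b_k}(w) \; .
\end{displaymath}
The map~$D$ preserves each of the subcomplexes $W_0,\ldots,W_m$. Deleting a vertex of~$u$ leads into~$W_{k-1}$, so that $\partial(uw)\equiv(-1)^k\,u\,\partial w$ modulo~$W_{k-1}$. Therefore
\begin{displaymath}
  (\partial D+D\partial)(uw)
  \;\equiv\; u\,(\partial h_{b_k}+h_{b_k}\partial)(w)
  \;=\; uw \pmod{W_{k-1}} \; .
\end{displaymath}
Hence the chain map $\rho=1-\partial D-D\partial$ sends~$W_k$ into~$W_{k-1}$ for every $k\ge 1$. By its definition, $\rho$ is the identity on~$W_0$ and is chain homotopic to the identity of~$C(B)$. The power $r=\rho^m$ shares these two properties, and it takes values in~$W_0=C(A)$. It is thus a chain homotopy inverse of the inclusion.

Finally, if the simplex~$uw$ lies in~$U_b$, then $A_{b_k}\subset U_b$, and so $D(uw)\in C(U_b)$. It follows that~$\rho$ preserves~$C(U_b)$, and that~$r$ maps~$C(U_b)$ into $C(U_b)\cap C(A)=C(A_b)$.
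\end{proof}

\section{Chain maps induced by multivalued maps}
\label{secchain}

The graph of $F:X\multimap Y$ is the subspace $\Gamma=\{(x,y): y\in F(x)\}$ of $X\times Y$. We denote its two projections by $p_1:\Gamma\to X$ and $p_2:\Gamma\to Y$.

\begin{prop}[Inverting the projection]
\label{prop:chain}
Let $F:X\multimap Y$ be a susc multivalued map with acyclic values between finite $T_0$ spaces. Then~$p_1$ induces isomorphisms in homology, and $(p_2)_*(p_1)_*^{-1}$ is induced by a chain map $\varphi:C(X)\to C(Y)$ which satisfies
\begin{displaymath}
  \varphi(\sigma)\in C(F(\max\sigma))
  \quad\mbox{ for all }\quad \sigma\in\K(X) \; .
\end{displaymath}
\end{prop}
\begin{proof}
Adjoin to~$Y$ a new point~$\infty$ which is larger than all others, and let
\begin{displaymath}
  B \;=\; \Gamma\cup(X\times\{\infty\})
  \;\subset\; X\times(Y\cup\{\infty\}) \; .
\end{displaymath}
The first projection $\pi:B\to X$ and the map $j:X\to B$ given by $j(x)=(x,\infty)$ satisfy $\pi j=1_X$ and $j\pi\ge 1_B$. They are therefore homotopy inverse to each other.

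The graph~$\Gamma$ is open in~$B$, its complement is~$j(X)$, and its intersection with~$U_{j(x)}$ is the set $\Gamma_x=\{(z,y)\in\Gamma: z\le x\}$. As~$F$ is susc, the projection~$p_2$ restricts to a map $q:\Gamma_x\to F(x)$. If $e:F(x)\to\Gamma_x$ is given by $e(y)=(x,y)$, then $qe=1$ and $eq\ge 1$. Thus~$\Gamma_x$ is homotopy equivalent to~$F(x)$, and it is acyclic.

Now let $r:C(B)\to C(\Gamma)$ be the chain map of Lemma~\ref{lem:retr} for $A=\Gamma$. Since~$p_1$ is the inclusion $\Gamma\to B$ followed by~$\pi$, the homomorphism~$(p_1)_*$ is invertible with inverse~$r_*j_*$. Consequently $(p_2)_*(p_1)_*^{-1}$ is induced by
\begin{displaymath}
  \varphi=(p_2)_\#\; r\; j_\# \; .
\end{displaymath}
If $x=\max\sigma$, then~$j_\#$ sends~$\sigma$ into~$C(U_{j(x)})$, the map~$r$ sends this complex into~$C(\Gamma_x)$, and~$(p_2)_\#$ sends the latter into~$C(F(x))$.
\end{proof}

In particular, the following notions from \cite[Definitions~4.2 and~4.3]{BMW} make sense.

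\begin{defi}[Induced homomorphism and Lefschetz number]
\label{def:lef}
Let $F:X\multimap Y$ be a multivalued map with acyclic values between finite $T_0$ spaces. One defines $F_*:H_n(X)\to H_n(Y)$ by
\begin{displaymath}
  F_*=(p_2)_*(p_1)_*^{-1} \;\mbox{ if $F$ is susc,}
  \qquad
  F_*=F'_*\,(\mu_{X^{op}})_*(\mu_X)_*^{-1} \;\mbox{ if $F$ is slsc.}
\end{displaymath}
For $Y=X$, the {\em Lefschetz number\/} is $L(F)=\sum_{n\ge 0}(-1)^n\tr(F_n)$, where~$F_n$ is the endomorphism which~$F_*$ induces on~$H_n(X)$ modulo torsion.
\end{defi}

Under the identifications of Section~\ref{secprelim}, the factor $(\mu_{X^{op}})_*(\mu_X)_*^{-1}$ is the identity of the homology of $C(X)=C(X^{op})$. The second formula therefore reads $F_*=F'_*$.

\section{The fixed point theorem}
\label{secthm}

Recall the Hopf trace formula \cite[Theorem~22.1]{Mun}: for a chain map $\varphi:C(X)\to C(X)$, the alternating sum of the traces on the groups~$C_n(X)$ equals the alternating sum of the traces on the groups~$H_n(X)$ modulo torsion.

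\begin{teo}[Lefschetz fixed point theorem, {\cite[Theorem~5.3]{BMW}}]
\label{main}
Suppose that~$X$ is a finite $T_0$ space, and that $F:X\multimap X$ is susc or slsc and has acyclic values. If $L(F)\neq 0$, then there is a point $x\in X$ with $x\in F(x)$.
\end{teo}
\begin{proof}
Apply Proposition~\ref{prop:chain} to~$F$ in the susc case, and to $F':X^{op}\multimap X$ in the slsc case. Either way we obtain a chain map $\varphi:C(X)\to C(X)$ which induces~$F_*$, and every simplex~$\sigma$ has a vertex~$x_\sigma$, its largest or its smallest one respectively, such that $\varphi(\sigma)\in C(F(x_\sigma))$. Since $L(F)\neq 0$, the Hopf trace formula yields a simplex~$\sigma$ which has a nonzero coefficient in~$\varphi(\sigma)$. All of its vertices then belong to~$F(x_\sigma)$, and in particular $x_\sigma\in F(x_\sigma)$.
\end{proof}

We illustrate the construction with the map of \cite[Example~4.5]{BMW}.

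\begin{ej}
Let $X=\{a,b,c,d\}$ be the model of the circle in which both~$c$ and~$d$ lie below both~$a$ and~$b$, and let
\begin{displaymath}
  F(a)=\{a,b,c\} \; , \quad F(b)=\{a,b,d\} \; , \quad
  F(c)=\{a\} \; , \quad F(d)=\{b\} \; .
\end{displaymath}
There is no continuous selector, since~$a$ and~$b$ have no common upper bound. The operator~$\rho$ replaces the vertex~$j(x)$ by~$h_{j(x)}(\emptyset)$, which can be chosen to be any vertex of~$\Gamma_x$. With the choices $(a,c)$, $(b,d)$, $(c,a)$ and~$(d,b)$ for $x=a,b,c,d$, the chain map~$\varphi$ exchanges~$a$ with~$c$ and~$b$ with~$d$. As~$\K(F(a))$ and~$\K(F(b))$ are trees, this determines
\begin{displaymath}
  \varphi[a,c]=-[a,c] \; , \quad \varphi[a,d]=-[b,c] \; , \quad
  \varphi[b,c]=-[a,d] \; , \quad \varphi[b,d]=-[b,d] \; .
\end{displaymath}
Hence $L(F)=0-(-2)=2$. The nonzero diagonal entries belong to the edges~$[a,c]$ and~$[b,d]$, whose largest vertices are the two fixed points of~$F$.
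\end{ej}

\begin{obs}
All of the above arguments work without change for rational coefficients. Theorem~\ref{main} therefore remains true if the values of~$F$ are only rationally acyclic, provided that~$F_*$ and~$L(F)$ are defined through rational homology.
\end{obs}

\end{document}
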